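\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Least-area fundamental domains in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

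\begin{abstract}
We show that a fundamental domain of least boundary area for a closed, negatively curved $3$-manifold need not be star-shaped, and need not be contractible.
Star-shapedness fails in every closed orientable hyperbolic $3$-manifold with a very short geodesic whose rotation angle is comparable to its length.
Moreover, every closed hyperbolic $3$-manifold has finite covers carrying metrics of curvature arbitrarily close to $-1$, for which all minimizing domains have arbitrarily large first Betti number.
As a consequence, in these covers no spine attains the least area.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the shape of the \emph{isoperimetric fundamental domains} of a closed Riemannian $3$-manifold $M$, that is, of the sets of least perimeter among those which tile the universal cover under the deck transformations. The boundary of such a domain projects to a surface of least area among those meeting every non-contractible loop of $M$.

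The problem was studied by Choe in \cite{choe}. He proved existence and regularity of minimizers and, for irreducible $M$, he also solved a second problem, in which the domain is required to be a ball and its boundary projects to a \emph{spine} of $M$. Existence and partial regularity in every dimension were obtained in \cite{cn}, and the existence theory was extended to normal covers of link complements in \cite{tissot}.

On a surface of nonpositive curvature the shape of a minimizer is known: it is a geodesic polygon with angles $2\pi/3$ (see \cite{choe,mnpr}), hence it is convex. In dimension three, nonpositive curvature still provides many star-shaped fundamental domains, namely the Dirichlet domains, and one is led to two questions.
\begin{itemize}
\item[(Q1)] If $M$ has nonpositive curvature, is an isoperimetric fundamental domain star-shaped?
\item[(Q2)] If $M$ has nonpositive curvature, is it a ball, or at least contractible?
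\end{itemize}
Question (Q2) is posed in \cite{cn} without restrictions on the curvature, and its version for lattices in $\R^n$ appears in \cite{cn2}. To our recollection, the questions in nonpositive curvature go back to the problems listed at the end of \cite{choe}; we have not been able to check their original wording. We know of no earlier counterexample to either of them.

Here we answer both questions in the negative. We first prove that (Q1) fails in constant curvature. If a closed orientable hyperbolic $3$-manifold has a primitive closed geodesic of complex length $\delta(1+ia)$, with $|a|$ bounded away from $0$ and $\infty$ and $\delta$ small, then star-shaped domains exceed the least area by a definite amount, see Theorem \ref{thmstar}. Examples are suitable finite covers of long Dehn fillings of any orientable one-cusped manifold, see Corollary \ref{corfill}.

We then prove that (Q2) fails under arbitrarily tight pinching. Given $\eps>0$ and $N\in\N$, every closed hyperbolic $3$-manifold has a finite cover with a metric of curvature between $-1-\eps$ and $-1+\eps$, such that every isoperimetric fundamental domain has first Betti number at least $N$, see Theorem \ref{thmbetti}. In particular the two problems of \cite{choe} have no common solution in these manifolds.

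Both proofs take place in a tube around a short geodesic, and use no information on the minimizer outside it. The tube is a circle bundle over a disc, with fibres of length of order $\delta$. The projected boundary of a fundamental domain meets every fibre, so its area is at least that of the base, and it is close to this value only if it is almost orthogonal to the fibres. When the bundle has curvature, a single sheet cannot be orthogonal to the fibres. One can however use many small, almost orthogonal sheets separated by vertical walls, and the walls are cheap because the fibres are short. This is an instance of the gap between size and mass of a cycle, see \cite{morgan}.

For (Q1) we show that a star-shaped domain cannot imitate this construction. The tangent planes of a cone are parallel along its rays, whereas the planes orthogonal to the fibres rotate. For (Q2) we insert in the tube many small regions where the bundle has curvature with zero integral. Each of them forces the minimizer to create walls, which pierce the domain, and most of them are encircled by a loop of the domain.

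Two questions are not settled here. We do not know whether isoperimetric fundamental domains are contractible when the curvature is exactly constant. Also, Theorem \ref{thmstar} concerns the unconstrained problem, and does not decide whether minimizers among balls are star-shaped.

\smallskip
The paper is organized as follows. In Section \ref{secnot} we fix the notation and prove a comparison estimate in thin tubes. Section \ref{secstar} is devoted to star-shaped domains in hyperbolic manifolds. In Section \ref{sectop} we construct the metrics with non-contractible minimizers.

\section{Notation and setting}\label{secnot}

Let $M$ be a closed connected Riemannian $3$-manifold, $\pi:X\to M$ its universal cover and $\Gamma$ the group of deck transformations. We write $\Ha^k$ for the Hausdorff measure, $\Per$ for the perimeter and $\partial^*$ for the reduced boundary, and we refer to \cite{afp} for sets of finite perimeter and $BV$ functions.

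\subsection{Fundamental domains and cuts}

\begin{definition}
A measurable set $D\subset X$ is a \emph{fundamental domain} if, up to null sets, its translates $gD$, $g\in\Gamma$, are pairwise disjoint and cover $X$. We set
\[
\m(M):=\tfrac12\inf\{\Per(D)\ :\ D\text{ is a fundamental domain}\},
\]
and we call $D$ \emph{isoperimetric} if it attains the infimum.
\end{definition}

\begin{definition}
A \emph{cut} is a compact, countably $2$-rectifiable set $\Sigma\subset M$ with $\Ha^2(\Sigma)<+\infty$, such that every loop in $M\setminus\Sigma$ is contractible in $M$.

A fundamental domain $D$ is \emph{regular} if it is open, its translates are pairwise disjoint, and $\Sigma_D:=M\setminus\pi(D)$ is a cut. The translates of $D$ are then called \emph{cells}. Their boundaries are contained in $\widetilde\Sigma_D:=\pi^{-1}(\Sigma_D)$.
\end{definition}

We use the following result from \cite{choe} and \cite[Sections 3 and 4]{cn}.

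\begin{theorem}\label{thmex}
Isoperimetric fundamental domains exist. If $D$ is one of them, the set of points having a neighbourhood contained in $D$ up to a null set is a regular fundamental domain. It coincides with $D$ almost everywhere, and its cut has area $\m(M)$.
\end{theorem}

We always identify an isoperimetric fundamental domain with this open representative.

\begin{lemma}\label{lemcut}
Every cut $\Sigma$ satisfies $\Ha^2(\Sigma)\ge\m(M)$.
\end{lemma}

\begin{proof}
Each component of $M\setminus\Sigma$ lifts homeomorphically to $X$. The union of one lift of each component is a regular fundamental domain $D$ with $\Sigma_D=\Sigma$. Since $\partial D\subset\pi^{-1}(\Sigma)$, the set $D$ has locally finite perimeter by \cite[Proposition 3.62]{afp}. The cells are disjoint and have density $1/2$ on their reduced boundaries, so $\pi$ is at most two-to-one on $\partial^*D$. Therefore $\Per(D)\le2\Ha^2(\Sigma)$.
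\end{proof}

\subsection{Thin tubes}

Let $B_R\subset\R^2$ be the open Euclidean disc of radius $R$ centred at the origin. Let $h$ be a Riemannian metric, $f$ a positive function and $A$ a $1$-form, all smooth on $\overline B_1$, and let $\delta>0$. On $\widetilde T:=\overline B_1\times\R$, with coordinates $(y,t)$, we consider the metric
\begin{equation}\label{metric}
h+f^2(dt+A)^2
\end{equation}
and the isometry $z(y,t):=(y,t+\delta)$.

\begin{definition}
The quotient $T:=\widetilde T/\langle z\rangle$ is the \emph{tube} with data $(h,f,A,\delta)$. We say that $M$ \emph{contains} this tube if $T$ is isometrically embedded in $M$ and the inclusion is injective on fundamental groups.
\end{definition}

In this case we identify $\widetilde T$ with a component of $\pi^{-1}(T)$, and $z$ with a generator of its stabilizer in $\Gamma$. The projection $p(y,t):=y$ is a Riemannian submersion onto $(\overline B_1,h)$. For a Borel set $U\subset\overline B_1$ we write $T_U$ for its preimage in $T$, and $|U|$ for its $h$-area.

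The field $\xi:=\partial_t$ is a Killing field with $|\xi|=f$ and dual form $\xi^\flat=f^2(dt+A)$. Vectors orthogonal to $\xi$ are called \emph{horizontal}, and $\nu^H$ denotes the horizontal part of a vector $\nu$. The \emph{excess} of a cut $\Sigma$ over $U$ is
\[
e_\Sigma(U):=\Ha^2(\Sigma\cap T_U)-|U|.
\]

\begin{lemma}\label{lemexcess}
The excess $e_\Sigma$ is a nonnegative measure on $\overline B_1$. If $\nu$ is a unit normal to $\Sigma$, then
\[
\int_{\Sigma\cap T}|\nu^H|^2\,d\Ha^2\le2\,e_\Sigma(\overline B_1).
\]
\end{lemma}

\begin{proof}
The fibres of $p$ are not contractible in $M$, so each of them meets $\Sigma$. The Jacobian of $p$ along $\Sigma$ is $J:=|\langle\nu,\xi\rangle|/f\le1$, and the area formula gives $|U|\le\int_{\Sigma\cap T_U}J\,d\Ha^2$. Hence $e_\Sigma(U)\ge\int_{\Sigma\cap T_U}(1-J)\,d\Ha^2\geq 0$. To conclude, note that $|\nu^H|^2=1-J^2\le2(1-J)$.
\end{proof}

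As in \cite[Section 4]{cn}, we exploit minimality through local replacements. The replacement we need is the following.

\begin{lemma}[Comparison]\label{lemcomp}
Let $\Omega$ be either $\overline B_1$ or a closed square contained in $B_1$. Let $S\subset\Omega$ be the union of $\partial\Omega$ and finitely many segments, let $U_i$ be the components of $\Omega\setminus S$, and let $u_i:\R^2\to\R$ be affine functions. Then every cut $\Sigma$ satisfies
\[
e_\Sigma(\Omega)\le\Ha^2(\Sigma)-\m(M)+\delta\int_Sf\,d\Ha^1_h+\frac12\sum_i\int_{U_i}f^2|du_i+A|_h^2\,d\vol_h .
\]
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the union of $\Sigma\setminus T_\Omega$, of the walls $T_S$, and of the images in $T$ of the graphs $\{t=u_i(y),\ y\in U_i\}$. This set is compact and rectifiable. A loop in its complement either avoids $\Sigma$, or lifts to a closed loop in one of the sets $\{y\in U_i,\ u_i(y)<t<u_i(y)+\delta\}$. Hence $\Sigma'$ is a cut.

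The walls have area $\delta\int_Sf\,d\Ha^1_h$, and the $i$-th graph has area
\[
\int_{U_i}\sqrt{1+f^2|du_i+A|_h^2}\,d\vol_h\le|U_i|+\frac12\int_{U_i}f^2|du_i+A|^2_h\,d\vol_h .
\]
The conclusion follows by applying Lemma \ref{lemcut} to $\Sigma'$.
\end{proof}

\subsection{Hyperbolic tubes}\label{subhyp}

In cylindrical coordinates around a geodesic, the metric of $\Hyp^3$ is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dt^2$. The loxodromic isometry of complex length $\delta(1+ia)$ along this geodesic is $(r,\theta,t)\mapsto(r,\theta+a\delta,t+\delta)$. We set $\varphi:=\theta-at$ and $y:=(r\cos\varphi,r\sin\varphi)$. In the global coordinates $(y,t)$ the isometry becomes $z(y,t)=(y,t+\delta)$, and the metric becomes
\begin{equation}\label{Ga}
G_a=dr^2+\sinh^2r\,(d\varphi+a\,dt)^2+\cosh^2r\,dt^2 .
\end{equation}
This has the form \eqref{metric} with
\[
f^2=\cosh^2r+a^2\sinh^2r,\qquad A=\frac{a\sinh^2r}{f^2}\,d\varphi,\qquad h=dr^2+\frac{\sinh^2r\cosh^2r}{f^2}\,d\varphi^2 .
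\]
These data depend smoothly on $(y,a)$. Since $(\sinh^2r/f^2)'=2\sinh r\cosh r/f^4$, we have
\begin{equation}\label{curv}
dA=\frac{2a}{f^3}\,\vol_h .
\end{equation}

Suppose that $M$ is hyperbolic, $z\in\Gamma$ is primitive, $|a|\le\Lambda$, and $\delta$ is small in terms of $\Lambda$. Then $M$ contains the tube with these data. Indeed $z$ moves the points of $\widetilde T$ by at most $\delta\max_{\overline B_1}f$. If $g\widetilde T$ meets $\widetilde T$, the Margulis lemma (see \cite{bp}) shows that $z$ and $gzg^{-1}$ have the same axis, so that $g\in\langle z\rangle$.

To pass to finite covers we use the following result of \cite{hamilton}.

\begin{theorem}\label{thmsep}
Let $\Gamma$ be the fundamental group of a closed hyperbolic manifold, $Z\subset\Gamma$ a cyclic subgroup and $F\subset\Gamma\setminus Z$ a finite set. Then some finite index subgroup of $\Gamma$ contains $Z$ and is disjoint from $F$.
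\end{theorem}

\section{Star-shaped domains in hyperbolic manifolds}\label{secstar}

In this section $M$ is orientable and hyperbolic, so that $X=\Hyp^3$.

\begin{definition}
A regular fundamental domain $D$ is \emph{star-shaped} if there is a point $o\in X$, called a \emph{centre}, such that the geodesic segment from $o$ to any point of $D$ is contained in $\overline D$.
\end{definition}

\begin{theorem}\label{thmstar}
For every $\Lambda>1$ there exist $\delta_0,c_0>0$ with the following property. Let $M$ be a closed orientable hyperbolic $3$-manifold with a primitive closed geodesic of complex length $\delta(1+ia)$, where
\[
0<\delta<\delta_0,\qquad \Lambda^{-1}\le|a|\le\Lambda .
\]
Then every star-shaped regular fundamental domain $D$ satisfies
\[
\Ha^2(\Sigma_D)\ge\m(M)+c_0 .
\]
In particular, no isoperimetric fundamental domain of $M$ is star-shaped.
\end{theorem}

The theorem follows from Lemma \ref{lemcomp} and from a lower bound on the excess in the tube of Subsection \ref{subhyp}.

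\begin{proposition}\label{prostar}
For every $\Lambda>1$ there exist $\delta_0,c_0>0$ such that, for $M$ and $D$ as in Theorem \ref{thmstar}, we have $e_{\Sigma_D}(\overline B_1)\ge2c_0$.
\end{proposition}

\begin{proof}
Assume by contradiction that there are manifolds $M_k$ and star-shaped domains $D_k$ with $\delta_k\to0$, $a_k\to a\neq0$ and $e_{\Sigma_{D_k}}(\overline B_1)\to0$. We omit the index $k$ when possible, we write $\Sigma=\Sigma_D$, and we denote by $C$ constants depending only on $\Lambda$. We write $B(x,R)$ for Euclidean balls in the coordinates $(y,t)$. On $\widetilde T$ the metrics $G_{a_k}$ are uniformly equivalent to the Euclidean one.

Given $o\in\Hyp^3$ and $s>0$, let $\Phi^o_s$ be the map which moves each point by a distance $s$ towards $o$. It is a diffeomorphism from $\{\rho>s\}$ onto $\Hyp^3\setminus\{o\}$, where $\rho:=d(\cdot,o)$. Let $v=-\nabla\rho$, and let $P_s$ denote parallel transport along the segment from $x$ to $\Phi^o_s(x)$. Then
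\begin{equation}\label{dphi}
d\Phi^o_s(v)=P_sv,\qquad d\Phi^o_s(w)=\frac{\sinh(\rho-s)}{\sinh\rho}\,P_sw\quad\text{for }w\perp v .
\end{equation}
If $s\le1/8$ and $\rho\ge2s$, the factor in \eqref{dphi} belongs to $[1/3,1]$. If $D'$ is a cell with centre $o$, then, since $\partial D'$ is a null set,
\begin{equation}\label{starineq}
\one_{D'}\le\one_{D'}\circ\Phi^o_s\qquad\text{a.e. in }\{\rho>s\}.
\end{equation}

\smallskip
\noindent\emph{Step 1: choice of a point.}
Consider the $z$-invariant measure $\mu:=|\nu^H|\,\Ha^2$ on $\widetilde\Sigma\cap\widetilde T$, and let $\mu(T)$ be its mass over one period. We have $\Ha^2(\Sigma\cap T)\le C$, so $\mu(T)\to0$ by Lemma \ref{lemexcess} and the Cauchy--Schwarz inequality. Set $\eps:=\max\{\mu(T),\delta\}^{1/6}$, so that $\eps\to0$ and $\delta/\eps\to0$. We call a point $x\in B_{3/4}\times\R$ \emph{flat} if
\[
\mu\big(B(x,\delta/\eps)\big)\le\eps\delta^2 .
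\]
By Fubini's theorem and periodicity,
\[
\int_{B_{3/4}\times[0,\delta)}\mu\big(B(x,\delta/\eps)\big)\,dx\le C(\delta/\eps)^3\mu(T)\le C\eps^3\delta^3 .
\]
Hence the points which are not flat fill a volume at most $C\eps^2\delta$ in $T_{B_{3/4}}$.

For $x\notin\widetilde\Sigma$, let $D_x=gD$ be the cell containing $x$ and let $o_x:=go$, where $o$ is a fixed centre of $D$. We claim that there are $s,\eta\in(0,1/8]$, independent of $k$, such that for large $k$ some $x\in(B_{1/2}\times\R)\setminus\widetilde\Sigma$ has the following properties:
\begin{itemize}
\item[(a)] $d(x,o_x)\ge2s$;
\item[(b)] $D_x$ contains at least half of the Lebesgue measure of $B(x,\eta\delta)$;
\item[(c)] both $x$ and $\Phi^{o_x}_s(x)$ are flat.
\end{itemize}
Note that $\Phi^{o_x}_s(x)\in B_{3/4}\times\R$, because $r$ is $1$-Lipschitz. The three conditions are $z$-invariant. We estimate the sets where they fail in $V:=T_{B_{1/2}}$, which has volume at least $\delta/C$.

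Points of $V$ violating (a) are within distance $2s$ of $\pi(o)$ in $M$. Any two of them are joined by a path of length less than $4s\le1/2$, which must stay in $T$. Their projections to the base therefore form a set of diameter at most $4s$, and they fill a volume at most $Cs^2\delta$.

For $b\in\R^3$ with $|b|\le\eta\delta$, consider the points $x\in B_{1/2}\times[0,\delta)$ such that the segment $[x,x+b]$ meets $\widetilde\Sigma$. By the area formula they form a set of measure at most $C|b|\,\Ha^2(\Sigma\cap T)\le C\eta\delta$. For all other $x$ we have $x+b\in D_x$. Averaging over $b$ and using Markov's inequality, we see that (b) fails on a volume at most $C\eta\delta$.

We fix $s$ and $\eta$ so that each of these two exceptional sets has volume at most $\vol(V)/4$. On the set where (a) holds, $x\mapsto\Phi_s^{o_x}(x)$ induces a map into $M$ with Jacobian at least $1/9$. This map is injective outside a null set, by \eqref{starineq} and the injectivity of $\pi$ on $D$. Thus, among the points satisfying (a), condition (c) fails on a volume at most $C\eps^2\delta$. Since $\eps\to0$, the claim follows.

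\smallskip
\noindent\emph{Step 2: blow-up.}
Let $x_k$ be a point given by Step 1. From now on $D_k$ denotes the cell containing $x_k$ and $o_k$ its centre, and we set $x_k':=\Phi^{o_k}_s(x_k)$. After a translation in $t$ we may assume that $t(x_k)=0$.

Up to a subsequence, $x_k\to x$ and the unit vectors at $x_k$ pointing to $o_k$ converge to a vector $v$. Then $x_k'\to x':=\exp_x(sv)$, where we now use the metric $G_a$. By \eqref{dphi} we may also assume that $d\Phi^{o_k}_s(x_k)$ converges to an invertible linear map $L$ of $\R^3$, with
\begin{equation}\label{L}
Lw=\lambda P_sw\qquad\text{for }w\perp v,\quad\text{where }\lambda\in[1/3,1].
\end{equation}
Finally, we may assume that the functions
\[
\chi_k(\zeta):=\one_{D_k}(x_k+\delta_k\zeta),\qquad\chi'_k(\zeta):=\one_{D_k}(x'_k+\delta_k\zeta)
\]
converge weakly$^*$ in $L^\infty(\R^3)$ to $\chi$ and $\chi'$. By (b), $\chi$ is not the zero function.

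Let $\omega$ and $\omega'$ be the values of the form $dt+A$ at $x$ and $x'$, regarded as linear forms on $\R^3$. We claim that
\begin{equation}\label{slabs}
\chi=F\circ\omega,\qquad\chi'=F'\circ\omega',\qquad\text{with }F,F'\ge0,\quad\int_\R F\le1,\quad\int_\R F'\le1 .
\end{equation}
Indeed, for $i=1,2$ the field $Y_i:=\partial_{y_i}-A_i(y)\partial_t$ is horizontal and has zero Euclidean divergence. Let $\phi\in C_c^\infty(\R^3)$. For large $k$, the divergence theorem and the flatness of $x_k$ give
\[
\Big|\int\chi_k(\zeta)\,Y_i(x_k+\delta_k\zeta)\cdot\nabla\phi(\zeta)\,d\zeta\Big|\le C\|\phi\|_\infty\,\delta_k^{-2}\mu\big(B(x_k,\delta_k/\eps_k)\big)\le C\|\phi\|_\infty\,\eps_k .
\]
In the limit, $\chi$ is invariant under translations in $\ker\omega$, so that $\chi=F\circ\omega$. The cells $z^jD_k$ are disjoint, hence $\sum_{j\in\Z}\chi_k(\zeta+j\partial_t)\le1$. This inequality passes to the limit and, as $\omega(\partial_t)=1$, it gives $\int F\le1$. The argument for $\chi'$ is the same.

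By (a), the distance from $o_k$ has uniformly bounded derivatives up to order three near $x_k$. Therefore, in $C^1_{\rm loc}(\R^3)$ and for every $\tau>0$,
\[
\frac{\Phi^{o_k}_s(x_k+\delta_k\zeta)-x'_k}{\delta_k}\to L\zeta,\qquad
\frac{\Phi^{o_k}_{\tau\delta_k}(x_k+\delta_k\zeta)-x_k}{\delta_k}\to\zeta+\tau v .
\]
Testing \eqref{starineq} against nonnegative functions and changing variables, we obtain
\begin{equation}\label{liminc}
\chi(\zeta)\le\chi'(L\zeta),\qquad\chi(\zeta)\le\chi(\zeta+\tau v)\qquad\text{for a.e. }\zeta .
\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.}
Suppose that $\omega(v)\ne0$. Integrating the second inequality of \eqref{liminc} over $\tau\in(0,+\infty)$ and using \eqref{slabs}, we get $\chi=0$ a.e., which is false. Hence $v$ is horizontal.

Let $w$ be a horizontal unit vector at $x$ orthogonal to $v$. The function $\chi$ is constant on almost every line parallel to $w$. If $\omega'(Lw)\neq0$, then $\chi'\circ L$ is integrable on these lines, and the first inequality of \eqref{liminc} again gives $\chi=0$. Hence $\omega'(Lw)=0$.

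Consider the function $j(\sigma):=\langle P_\sigma w,\xi\rangle$ along the geodesic $\sigma\mapsto\exp_x(\sigma v)$. A Killing field restricts to a Jacobi field, so $j''=j$. We have $j(0)=0$, and $j(s)=0$ by \eqref{L}. It follows that $j'(0)=0$. On the other hand, since $\xi$ is Killing and $v,w$ are horizontal and orthonormal, \eqref{curv} gives
\[
j'(0)=\langle\nabla_v\xi,w\rangle=\tfrac12\,d\xi^\flat(v,w)=\tfrac12f^2\,dA(v,w)=\pm\frac af\neq0 .
\]
This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstar}]
We apply Lemma \ref{lemcomp} with $\Omega=\overline B_1$, divided by a square grid of mesh $\delta^{1/3}$. In each piece $U_i$ we choose a point $y_i$ and an affine function with $du_i=-A(y_i)$. The length of $S$ is at most $C\delta^{-1/3}$, and $|du_i+A|_h\le C\delta^{1/3}$ in $U_i$. Together with Proposition \ref{prostar} this yields
\[
2c_0\le e_{\Sigma_D}(\overline B_1)\le\Ha^2(\Sigma_D)-\m(M)+C\delta^{2/3}.
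\]
It is enough to decrease $\delta_0$ so that $C\delta_0^{2/3}\le c_0$. The last assertion follows from Theorem \ref{thmex}.
\end{proof}

We now check that the hypotheses of the theorem can be satisfied.

\begin{corollary}\label{corfill}
Let $M_0$ be an orientable hyperbolic $3$-manifold of finite volume with one cusp, and let $\gamma_1,\gamma_2$ be a basis of the fundamental group of the cusp. For every large $n$, the Dehn filling of $M_0$ along $n\gamma_1+\gamma_2$ has a finite cover which is a closed hyperbolic manifold with no star-shaped isoperimetric fundamental domain.
\end{corollary}

\begin{proof}
We use the hyperbolic Dehn filling theorem \cite{thurston} in the form given in \cite{nz}. For large $n$ the filling is closed and hyperbolic, and $\gamma_1$ represents a primitive element $z_n$ whose axis covers the core of the filling. Moreover there are $u_n,v_n\in\mathbb C$ such that $z_n$ has complex length $u_n$ and
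\[
nu_n+v_n=2\pi i,\qquad v_n/u_n\to\tau ,
\]
where $\tau\notin\R$ is the shape of the cusp. In particular $u_n=2\pi i/(n+\tau+o(1))$.

Fix an integer $k\ne\operatorname{Re}\tau$. Modulo $2\pi i$, the complex length of $z_n^{n+k}$ is
\[
ku_n-v_n=\frac{2\pi}n\Big(\operatorname{Im}\tau+i(k-\operatorname{Re}\tau)+o(1)\Big).
\]
Up to sign this equals $\delta_n(1+ia_n)$, where $0<\delta_n\to0$ and $a_n\to(k-\operatorname{Re}\tau)/\operatorname{Im}\tau\ne0$. By Theorem \ref{thmsep}, some finite index subgroup contains $z_n^{n+k}$ and none of $z_n,\dots,z_n^{n+k-1}$. In this subgroup $z_n^{n+k}$ is primitive, and Theorem \ref{thmstar} applies to the corresponding cover.
\end{proof}

\begin{remark}
For $a=0$ the slab $\{|t|<\delta/2\}$ is convex and its boundary has zero excess in the tube. Thus Proposition \ref{prostar} really depends on the rotation along the geodesic.
\end{remark}

\section{Non-contractible domains in pinched negative curvature}\label{sectop}

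In this section we prove the following result.

\begin{theorem}\label{thmbetti}
Let $M_0$ be a closed hyperbolic $3$-manifold, $\eps\in(0,1)$ and $N\in\N$. There exist a finite cover $M$ of $M_0$ and a smooth metric on $M$, with sectional curvatures in $(-1-\eps,-1+\eps)$, such that every regular fundamental domain with $\Ha^2(\Sigma_D)=\m(M)$ satisfies
\[
\dim H_1(D;\Q)\ge N .
\]
In particular this holds for every isoperimetric fundamental domain of $M$.
\end{theorem}

The proof relies on two tools. The first finds loops in the domain, and the second shows that they do not bound.

\subsection{Loops and linking}

The next lemma extends to compact sets the lower bound for the length of a spine of a rectangular torus, see \cite{choe,mnpr}.

\begin{lemma}\label{lemtorus}
Let $0<\delta\le L$ and let $K$ be a compact subset of the flat torus $\mathbb T=\R^2/(L\Z\times\delta\Z)$. If every loop in $\mathbb T\setminus K$ is null-homologous in $\mathbb T$, then $\Ha^1(K)\ge L+\delta/2$.
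\end{lemma}

\begin{proof}
We may assume that $\Ha^1(K)<+\infty$. Fix $0<\sigma<\delta/4$ and cover $K$ by finitely many open convex sets $V_i$ of diameter less than $\sigma$, with $\sum_i\operatorname{diam}V_i\le\Ha^1(K)+\sigma$. Let $W$ be their union.

The image of $H_1(W)$ in $H_1(\mathbb T)$ has rank two. Otherwise some nonzero class $\phi\in H^1(\mathbb T;\R)$ vanishes on $W$. Every class $\psi\in H^1(\mathbb T;\R)$ vanishes on $\mathbb T\setminus K$, and the open sets $W$ and $\mathbb T\setminus K$ cover $\mathbb T$. Then $\phi\smile\psi=0$ for all $\psi$, which is impossible.

Consider the intersection graph of the sets $V_i$. We map it to $W$ by choosing a point in each $V_i$ and joining it by segments to a point chosen in each nonempty $V_i\cap V_j$. Every loop of $W$ is homotopic to the image of a loop of the graph. Take a subgraph which is minimal among those whose homology has image of rank two in $H_1(\mathbb T)$. It is either a theta graph or the union of two cycles with no common edge. At each of its vertices of degree two we replace the two segments inside $V_i$ by a single one. The other vertices have total degree at most $6$, so the resulting network has length at most $\Ha^1(K)+7\sigma$.

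In both cases we lift the network to the plane. We find independent lattice vectors $\beta_1,\beta_2$ and three paths from a point $q$ to $0,\beta_1,\beta_2$, whose total length is that of the network; in the second case $q=0$ and one path is constant. Identify $\R^2$ with $\mathbb C$ and let $\kappa=e^{\pm2\pi i/3}$. Since $1+\kappa+\kappa^2=0$,
\[
|q|+|q-\beta_1|+|q-\beta_2|\ge|\kappa\beta_1+\kappa^2\beta_2| .
\]
For one choice of the sign,
\[
|\kappa\beta_1+\kappa^2\beta_2|^2=\tfrac12\big(|\beta_1|^2+|\beta_2|^2+|\beta_1-\beta_2|^2\big)+\sqrt3\,|\det(\beta_1,\beta_2)| .
\]
At least two of the vectors $\beta_1,\beta_2,\beta_1-\beta_2$ have nonzero first coordinate, and $|\det(\beta_1,\beta_2)|\ge L\delta$. The right-hand side is therefore at least $L^2+\sqrt3L\delta\ge(L+\delta/2)^2$. We conclude by letting $\sigma\to0$.
\end{proof}

Assume now that $M$ is aspherical and contains a tube with data $(h,f,A,\delta)$. The fibres $\{y\}\times\R$ are properly embedded lines in the contractible manifold $X$. A $1$-cycle $c$ disjoint from such a line has a \emph{linking number} with it, namely the intersection number of the line with any $2$-chain bounded by $c$. For a loop in $\widetilde T$ this is, up to sign, the winding number of its projection around $y$.

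\begin{lemma}\label{lemlink}
Let $U\subset B_1$ be an open disc, and let $D'$ be a cell of a regular fundamental domain with cut $\Sigma$. Suppose that $D'$ contains a $1$-cycle $c$ which is disjoint from $U\times\R$, has nonzero linking number with the fibres over $U$, and is null-homologous in $D'$. Then, for every $\psi\in C_c^\infty(U)$ with $|d\psi|_h\le f$,
\[
e_\Sigma(U)\ge\int_U\psi\,dA-\int_U\frac{|d\psi|_h^2}{f^2}\,d\vol_h .
\]
\end{lemma}

\begin{proof}
Let $Z:=U\times\R$, and let $K\subset D'$ be the compact support of a $2$-chain bounded by $c$. Choose $t_0$ with $K\cap Z\subset\{|t|<t_0\}$. No path in $Z\setminus K$ joins $\{t>t_0\}$ to $\{t<-t_0\}$. Indeed such a path would extend to a proper line avoiding $K$, which is properly homotopic to a fibre inside $Z\subset X\setminus c$, and the linking number would vanish.

Let $E$ be the component of $Z\setminus K$ containing $U\times(t_0,+\infty)$. On $Z$ we define
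\[
n(x):=\sum_{k\in\Z}\big(\one_E(z^{-k}x)-\one_{\{k<0\}}\big),\qquad W:=Z\cap\bigcup_{k\in\Z}z^k(D'\setminus E),\qquad\ell:=n+\one_W .
\]
The sum is locally finite and $n(zx)=n(x)+1$. Hence $\ell-t/\delta$ is bounded and $z$-invariant. The function $n$ is locally constant outside the closed set $\bigcup_kz^kK$, which is contained in $\bigcup_kz^kD'$.

In $Z\cap z^kD'$ we have $\one_W(x)=1-\one_E(z^{-k}x)$, and this cancels the only term of $n$ which may jump there. In the remaining cells $n$ is locally constant and $\one_W=0$. Thus $\ell$ is locally constant in $Z\setminus\widetilde\Sigma$. Near a point of $\widetilde\Sigma$ the function $n$ is constant, so $\ell$ is a constant plus the indicator function of a set with boundary in $\widetilde\Sigma$. It follows that $\ell\in BV_{\rm loc}(Z)$, and that $d\ell$ descends to a measure on $T_U$ with
\begin{equation}\label{size}
|d\ell|(T_U)\le\Ha^2(\Sigma\cap T_U).
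\end{equation}

We bound the left-hand side from below by a calibration. Let
\[
b:=1-\frac{|d\psi|_h^2}{f^2}\in[0,1],\qquad\Theta:=b\,\vol_h-d\psi\wedge(dt+A).
\]
The $2$-form $\Theta$ is closed, since all $3$-forms on the base vanish, and $|\Theta|^2=b^2+(1-b)\le1$. Let $u:=\ell-t/\delta\in BV(T_U)$. We have $\int_{T_U}du\wedge\vol_h=0$ by periodicity in $t$. We also have $\int_{T_U}du\wedge(\Theta-\vol_h)=0$, because $\Theta-\vol_h$ is closed and has compact support in $T_U$. Orienting $T_U$ by $dt\wedge\vol_h$, we obtain
\[
|d\ell|(T_U)\ge\int_{T_U}d\ell\wedge\Theta=\frac1\delta\int_{T_U}dt\wedge\Theta=\int_U(b\,\vol_h-d\psi\wedge A)=\int_Ub\,\vol_h+\int_U\psi\,dA .
\]
Together with \eqref{size}, this is the desired inequality.
\end{proof}

\subsection{Tubes which force handles}

We now fix $h=dr^2+\sinh^2r\,d\varphi^2$ and $f=\cosh r$. For $A=0$ these are the data of the hyperbolic metric $G_0$.

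\begin{proposition}\label{prohandles}
For every $N\in\N$ there exist a smooth $1$-form $\alpha$ with compact support in $B_1$ and a number $\delta_1>0$ with the following property. If $\delta<\delta_1$ and $M$ is aspherical and contains the tube with data $(h,f,\sqrt\delta\,\alpha,\delta)$, then every regular fundamental domain with $\Ha^2(\Sigma_D)=\m(M)$ satisfies $\dim H_1(D;\Q)\ge N$.
\end{proposition}

\begin{proof}
Fix a $1$-form $\beta=\beta_1dy_1+\beta_2dy_2$ and a function $\psi_0$, both smooth with compact support in $B_1$, such that $\int\psi_0\,d\beta=1$. The constants $C,C_1,C_2,c_1,c_2$ below are positive and depend only on $\beta$ and $\psi_0$. We shall choose, in this order, an integer $q$, two lengths $\rho$ and $\sigma$, and finally $\delta_1$.

For $\rho<1/4$, pick points $y^1,\dots,y^J\in B_{1/2}$, with $J\ge c_1\rho^{-2}$, such that the closed $h$-discs $\Delta_j$ of centre $y^j$ and radius $\rho$ are pairwise disjoint. Take $\sigma$ so small that $Jq\sigma\le1$ and that each square $Q_j:=y^j+[-\sigma,\sigma]^2$ lies in the open $h$-disc of centre $y^j$ and radius $\rho/2$. Let $U_j:=y^j+B_\sigma\subset Q_j$, and define
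\[
\alpha:=\Big(\frac{q^3}\sigma\Big)^{1/2}\sum_{j=1}^J\sum_{i=1}^2\beta_i\Big(\frac{y-y^j}\sigma\Big)dy_i,\qquad A:=\sqrt\delta\,\alpha,\qquad\eta:=\Big(\frac{\delta q^3}\sigma\Big)^{1/2}.
\]
The form $A$ vanishes outside the discs $U_j$, and its coefficients have Lipschitz constant at most $C\eta/\sigma$. We write $\Sigma=\Sigma_D$ and $e=e_\Sigma$.

\smallskip
\noindent\emph{Step 1: upper bounds for the excess.}
Divide $Q_j$ into $q^2$ equal squares, and in each of them take an affine function $u$ with $du=-A$ at the centre. The grid has length at most $Cq\sigma$, and $|du+A|_h\le C\eta/q$. Lemma \ref{lemcomp} with $\Omega=Q_j$ gives
\begin{equation}\label{upperloc}
e(U_j)\le e(Q_j)\le C\delta q\sigma+C\frac{\eta^2\sigma^2}{q^2}\le C_2\,\delta q\sigma .
\end{equation}
We then apply the same lemma with $\Omega=\overline B_1$, using all these grids and $u=0$ outside the squares $Q_j$. We get
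\begin{equation}\label{upperglob}
e(\overline B_1)\le C\delta(1+Jq\sigma)\le C_1\delta .
\end{equation}

\smallskip
\noindent\emph{Step 2: linking cycles do not bound.}
For $\kappa>0$ let $\psi(y):=\kappa\eta\sigma\,\psi_0((y-y^j)/\sigma)$. Then
\[
|d\psi|_h\le C\kappa\eta,\qquad\int_{U_j}\psi\,dA=\kappa\eta^2\sigma^2,\qquad\int_{U_j}\frac{|d\psi|_h^2}{f^2}\,d\vol_h\le C\kappa^2\eta^2\sigma^2 .
\]
We fix $\kappa=1/(2C)$, and we require $\delta_1$ to be so small that $\eta\le1$, which implies $|d\psi|_h\le f$. If some cell contained a cycle as in Lemma \ref{lemlink} with $U=U_j$, we would have
\[
e(U_j)\ge\tfrac12\kappa\eta^2\sigma^2=c_2\,\delta q^3\sigma .
\]
We choose $q$ with $c_2q^2>C_2$, so that this contradicts \eqref{upperloc}. Therefore a $1$-cycle in a cell, which avoids $U_j\times\R$ and has nonzero linking number with its fibres, is never null-homologous in that cell.

\smallskip
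\noindent\emph{Step 3: existence of linking loops.}
Call an index $j$ \emph{good} if $e(\Delta_j)<\delta\rho/4$. Since $e$ is a nonnegative measure, by \eqref{upperglob} at most $4C_1/\rho$ indices are not good. We choose $\rho$ with $c_1\rho^{-2}-4C_1/\rho\ge N$, so that at least $N$ indices are good.

Let $j$ be good. For $R\in(\rho/2,\rho)$, let $\mathbb T_R\subset T$ be the torus over the $h$-circle of centre $y^j$ and radius $R$. This circle has length $L(R)=2\pi\sinh R$. The function $d_h(p(\cdot),y^j)$ is $1$-Lipschitz, so the coarea formula on the rectifiable set $\Sigma$ gives
\[
\int_{\rho/2}^\rho\big(\Ha^1(\Sigma\cap\mathbb T_R)-L(R)\big)\,dR\le e(\Delta_j)<\frac\rho2\cdot\frac\delta2 .
\]
Hence $\Ha^1(\Sigma\cap\mathbb T_R)<L(R)+\delta/2$ for some $R$.

On $\mathbb T_R$ we have $A=0$ and $f\ge1$. The induced metric is thus at least the flat metric of $\R^2/(L(R)\Z\times\delta\Z)$. Requiring also $\delta_1\le\rho$, we deduce from Lemma \ref{lemtorus} that $\mathbb T_R\setminus\Sigma$ contains a loop which is not null-homologous in $\mathbb T_R$. Since $\Sigma$ is a cut, this loop lifts to a closed loop $\gamma_j\subset\Delta_j\times\R$. In particular it has degree zero in the direction of the fibres, and so it has nonzero winding number around $y^j$. The loop $\gamma_j$ avoids $U_j\times\R$ and $\widetilde\Sigma$, hence it lies in some cell $g_jD$.

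\smallskip
\noindent\emph{Step 4: independence.}
We claim that the loops $g_j^{-1}\gamma_j\subset D$, with $j$ good, are linearly independent in $H_1(D;\Q)$. Otherwise there are integers $n_j$, with $n_i\neq0$ for some $i$, such that
\[
c:=\sum_jn_j\,g_ig_j^{-1}\gamma_j
\]
is null-homologous in $g_iD$. For $j\ne i$, the loop $g_ig_j^{-1}\gamma_j$ lies in the contractible set $g_ig_j^{-1}(\Delta_j\times\R)$. This set is disjoint from $\Delta_i\times\R$, because the solid tori $T_{\Delta_j}$ and $T_{\Delta_i}$ are disjoint in $M$. Therefore $c$ avoids $U_i\times\R$, and its linking number with the fibres over $U_i$ is that of $n_i\gamma_i$, which is not zero. This contradicts Step 2.
\end{proof}

\subsection{Construction of the metrics}

It remains to insert such a tube in a finite cover of $M_0$. We use a slowly varying deformation in a wide tube, a device familiar from \cite{gt,fj}.

\begin{proof}[Proof of Theorem \ref{thmbetti}]
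Let $\alpha$ and $\delta_1$ be given by Proposition \ref{prohandles}. The metrics $h+f^2(dt+\sqrt\delta\,\alpha)^2$ on $\overline B_1\times\R$ do not depend on $t$, and converge smoothly to $G_0$ as $\delta\to0$. We fix $\delta<\delta_1$ for which the sectional curvatures lie in $(-1-\eps,-1+\eps)$.

We may assume that $M_0$ is orientable. Let $z\in\pi_1(M_0)$ be primitive, with complex length $l(1+ia)$, and use the coordinates of \eqref{Ga}, so that $z(y,t)=(y,t+l)$. Choose smooth functions $b:[0,1]\to\R$ and $c:[0,1]\to(0,+\infty)$ such that
\[
(b,c)=(0,\delta/l)\ \text{ on }[0,1/3],\qquad(b,c)=(a,1)\ \text{ on }[2/3,1].
\]
For $R\ge6$, consider on $\{r\le R\}$ the $z$-invariant metric
\[
G^R:=dr^2+\sinh^2r\,\big(d\varphi+b(r/R)\,dt\big)^2+c(r/R)^2\cosh^2r\,dt^2 .
\]
It is hyperbolic for $r\le R/3$, and it equals $G_a$ for $r\ge2R/3$.

Let $r_0\in[R/3,2R/3]$, and let $\bar b,\bar c$ be the values of $b,c$ at $r_0/R$. In the local coordinates $\varphi'=\varphi+\bar bt$, $t'=\bar ct$ we have
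\[
G^R=dr^2+\big(\sinh r\,d\varphi'+k_1(r)\tanh r\cosh r\,dt'\big)^2+(1+k_2(r))^2\cosh^2r\,dt'^2 ,
\]
where $k_1(r)=(b(r/R)-\bar b)/\bar c$ and $k_2(r)=c(r/R)/\bar c-1$. These two functions vanish at $r_0$, and their first two derivatives are $O(1/R)$, uniformly in $r_0$. For $k_1=k_2=0$ the metric is hyperbolic. With respect to that metric, the forms $dr$, $\sinh r\,d\varphi'$, $\cosh r\,dt'$ and the function $\tanh r$ are bounded on $\{r\ge1\}$ together with their first two covariant derivatives. Hence the sectional curvatures of $G^R$ are $-1+O(1/R)$. We fix $R$ so large that they lie in $(-1-\eps,-1+\eps)$.

On $\{r\le R/3\}$, after replacing $t$ by $\delta t/l$, the metric $G^R$ becomes $G_0$ and $z$ becomes the translation by $\delta$. On $\{r\le1\}$ we replace $G_0$ by $h+f^2(dt+\sqrt\delta\,\alpha)^2$. Since $\alpha$ has compact support in $B_1$, we obtain a smooth $z$-invariant metric $G$ on $\{r\le R\}$. It has the required pinching and agrees with $G_a$ near $\{r=R\}$.

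The elements $g\in\pi_1(M_0)\setminus\langle z\rangle$ such that $g\{r\le R\}$ meets $\{r\le R\}$ form finitely many double cosets $\langle z\rangle g_i\langle z\rangle$, because $\{r\le R\}/\langle z\rangle$ is compact. By Theorem \ref{thmsep}, some finite index subgroup contains $z$ and none of the $g_i$. In the corresponding cover $M$ the solid torus $\{r\le R\}/\langle z\rangle$ is embedded, and there we replace the hyperbolic metric by $G$. The resulting manifold is aspherical, has curvatures in $(-1-\eps,-1+\eps)$, and contains the tube with data $(h,f,\sqrt\delta\,\alpha,\delta)$. The conclusion follows from Proposition \ref{prohandles} and Theorem \ref{thmex}.
\end{proof}

We end with the consequence for spines.

\begin{corollary}
Let $M$ be as in Theorem \ref{thmbetti}, with $N\ge1$. Every cut whose complement is simply connected, and in particular every spine of $M$, has area strictly larger than $\m(M)$.
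\end{corollary}

\begin{proof}
The complement of such a cut $\Sigma$ lifts to a regular fundamental domain $D$ with $\Sigma_D=\Sigma$ and $H_1(D;\Q)=0$. Hence $\Ha^2(\Sigma)\neq\m(M)$ by Theorem \ref{thmbetti}, while $\Ha^2(\Sigma)\ge\m(M)$ by Lemma \ref{lemcut}.
\end{proof}

\end{document}
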